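# Network of inherent structures in spin glasses: self-averaging, rare hubs and a connectivity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local minima of a spin glass, joined whenever a barrier lower than a cutoff Λ separates their basins, form a network. Enumerations with up to 30 spins on random 4-regular graphs suggested that its degree is scale-free and not self-averaging. We determine the large-size behavior rigorously, for Gaussian couplings, every finite Λ and averages pooled over samples. It is governed by a branching ratio $\rho_k$ that depends only on the connectivity $k$ of the graph. We prove that $\rho_4<1$. Whenever $\rho_k<1$, linked minima differ by droplets of bounded mean size, and the degree is linear in the number of spins and self-averaging. Its tail nevertheless lies between two power laws whose exponents do not depend on Λ. When $\rho_k>1$, as happens for large $k$, the mean droplet size diverges and linear scaling fails.

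## I. Introduction

An energy landscape can be summarized by its local minima, or inherent structures (IS), and the passes between their basins [1]. Doye found that for small atomic clusters the resulting inherent structure network (ISN) has a power-law degree distribution [2].

Burda, Krzywicki and Martin (BKM) [3] constructed the ISN of spin glasses with $N\le30$ spins. On random 4-regular graphs with a finite barrier cutoff they also found a power-law tail. They left three questions open:

1. Is the mean degree $\langle q\rangle$ linear in $N$?
2. Does the mean Hamming distance $v_c$ between linked minima stay bounded?
3. Does $q/\langle q\rangle$ concentrate, or does it keep a broad limiting law?

They judged a broad law more likely, and read it as a possible sign of self-organized criticality.

Later studies of such networks have been numerical and have reached varied conclusions. They include square-lattice spin glasses [4], NK landscapes [5] and atomic systems [6]. Analytical work on sparse spin glasses has mostly counted the nodes of the network [7,8]. Avalanches on the Bethe lattice have been solved for the random-field model [9], and simulations of field-driven spin glasses show no self-organized criticality at finite connectivity [10]. None of these works settles the three questions.

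Here we answer all three for the model of BKM. The mean degree is linear, $v_c$ is bounded, and the degree concentrates. A tail of power-law type does survive, but rare regions suffice to produce it and its weight vanishes as $N$ grows. We also show that the first two answers are reversed at large connectivity.

Section II defines the model and states the theorem. Section III treats the Bethe lattice, where the branching ratio appears. Section IV develops a droplet description valid on graphs with loops. Section V applies it to random graphs, and Sect. VI discusses the outcome.

## II. Models and methods

### A. Spin-glass model

Let $G$ be a uniformly random simple $k$-regular graph on $N$ vertices, with $k\ge3$, and let

$$H(\sigma)=-\sum_{uv\in G}J_{uv}\sigma_u\sigma_v .$$

The couplings are independent standard Gaussians, with density $\phi$ and distribution function $\Phi$. Another variance would only rescale Λ.

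The *gain* of a spin is half the energy released by flipping it. An IS is a configuration in which all gains are negative. Steepest descent repeatedly flips the spin of largest positive gain. Ties have probability zero.

### B. Inherent structures and their network

As in Ref. [3], two distinct IS $X,Y$ are linked if there are configurations $x,y$, differing by one spin, that descend to $X,Y$ and satisfy

$$\max\{H(x),H(y)\}<\max\{H(X),H(Y)\}+\Lambda .\tag{1}$$

We call $(x,y)$ a *witness* of the link. The degree $q(X)$ is the number of IS linked to $X$.

Averages are pooled over nodes and samples:

$$\langle f\rangle=\frac{\mathbb E\sum_X f(X)}{\mathbb E N_{IS}},$$

where $N_{IS}$ counts the IS. We write $\mathbb P$ for the corresponding probability. If $N_T$ counts the links, then $\langle q\rangle=2\,\mathbb EN_T/\mathbb EN_{IS}$. Linear growth of $\langle q\rangle$ is therefore the scaling law conjectured in Ref. [3]. The mean Hamming distance $d_H$ over links is

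$$v_c=\Big\langle\sum_{Y\text{ linked to }X}d_H(X,Y)\Big\rangle\Big/\langle q\rangle .$$

### C. Results

Given a density $\nu$, let $\xi_1,\xi_2,\dots$ be independent with that density, and put

$$\psi(a)=\Pr(a+\xi_1+\dots+\xi_{k-1}>0),\qquad Z=\int\phi\psi,\qquad \mathcal T\nu=\phi\psi/Z .\tag{2}$$

We show in Sect. III that the iterates $\mathcal T^n\phi$ converge to a fixed point. From now on $\nu,\psi,Z$ refer to that fixed point. Let $W=\xi_1+\dots+\xi_{k-2}$. For $g\ge0$ and $a>0$ define

$$(\mathcal K_gf)(a)=\frac{k-1}{Z}\int_0^\infty\kappa_g(a,b)f(b)\phi(b)\,db,\qquad \kappa_g(a,b)=\Pr(-a<b+W<a-g).\tag{3}$$

The *branching ratio* $\rho_k$ is the spectral radius of $\mathcal K_0$ on $L^2((0,\infty),\phi)$.

**Theorem.** Fix $k\ge3$ and $0<\Lambda<\infty$, and let $N\to\infty$.

**(A)** We have $\rho_3<1$ and $\rho_4<1$, while $\rho_k$ grows at least as a constant times $\sqrt k$.

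**(B)** Suppose $\rho_k<1$. There are $c,\epsilon,\beta>0$ and $1<\alpha_-\le\alpha_+<\infty$, depending only on $k$, such that the following hold.

1. $\langle q\rangle/N$ converges to some $q_*\in(0,\infty)$, and $v_c$ converges to a finite limit. The fraction of links with $d_H\ge d$ is $O(e^{-cd})$, uniformly in $N$.
2. For every $\theta>0$, $\ \mathbb P(|q-q_*N|>\theta N)=O(N^{-\beta})$.
3. For every $\theta>0$ there is $C=C(k,\Lambda,\theta)$ such that, for large $N$,
$$C^{-1}Nx^{-\alpha_+}\le\mathbb P(q\ge x)\le CNx^{-\alpha_-}\qquad\text{for }(q_*+\theta)N\le x\le e^{\epsilon N}.$$

**(C)** If $\rho_k>1$, then $\langle q\rangle/N\to\infty$ and $v_c\to\infty$.

### D. Probabilistic methods

Below, $c,C,K$ are positive constants that depend on $k$ and may change from line to line. A subscript Λ allows dependence on the cutoff.

By gauge invariance we may take $X$ to be the all-plus configuration. It is an IS when $h_v=\sum_{e\ni v}J_e>0$ for every $v$. Let $z(G)$ be the probability of this event under the Gaussian law $\mathbb P_0$. Under $\mathbb P$, the graph has weight proportional to $z(G)$. Given $G$, the couplings have the conditioned law

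$$\mu_G=\mathbb P_0(\,\cdot\mid h_v>0\text{ for all }v).$$

Put $\eta_v=\min|\sum_{e\ni v}\pm J_e|$, the minimum being over all signs. Every downhill flip of $v$ has gain at least $\eta_v$.

**Lemma 1.** Let the event $E$ depend on the couplings in an edge set $F$, and let $B$ be the set of endpoints of $F$.

(a) $\mu_G(E)\le2^{|B|}\mathbb P_0(E)$.

(b) Suppose that, on $E$, each $v\in B$ either has all its edges in $F$ and $h_v>0$, or has only positive couplings in $F$. Then $\mu_G(E)\ge2^{-|B|}\mathbb P_0(E)$.

(c) If $|S|\ge(k+1)r$, then $\mu_G(\sum_{v\in S}\eta_v<\lambda)\le(C\lambda)^r/r!$.

(d) If $|F|\le N$ and $uv\notin F$, then $\mathbb P(uv\in G\mid F\subset G)\le C/N$ for large $N$.

*Proof.* Let $z_B$ be the Gaussian probability that $h_v>0$ for all $v\notin B$. Increasing events are positively correlated in a product measure (Harris [11]), so $z\le z_B\le2^{|B|}z$. The constraints outside $B$ do not involve $F$, which gives (a).

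For (b), fix the couplings in $F$. Each constraint in $B$ then has probability at least $1/2$, and Harris's inequality applies to the remaining couplings.

For (c), choose $r$ pairwise nonadjacent vertices in $S$. Under $\mathbb P_0$ their $\eta_v$ are independent with bounded densities. Apply (a).

Part (d) is the usual switching argument. In a graph containing $F$ and $uv$, choose an oriented edge $u'v'\notin F$ at distance at least two from $u$ and $v$. There are at least $N/2$ choices. Replace $uv,u'v'$ by $uu',vv'$. Each resulting graph arises in at most $k^2$ ways. The switch preserves $z_B$ for $B=\{u,v,u',v'\}$, so it changes $z$ by a factor of at most 16. ∎

The *cycle rank* of a connected graph is the number of its edges outside a spanning tree. Apply (d) to a spanning tree and $\chi$ further edges. For $kn\le N$, the expected number of connected $n$-vertex sets of cycle rank at least $\chi$ is then at most

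$$NK^n\big(Cn^2/\chi N\big)^{\chi}.\tag{4}$$

Likewise, for $L=O(\ln N)$, the expected number of vertices whose ball of radius $L$ is not a tree is at most $K^L$.

## III. The case of the Bethe lattice

### A. Inherent structures

Consider a finite tree whose vertices each have $k$ edges, some of them dangling and carrying prescribed couplings. For a free edge $e$ pointing to $v$, let $\nu_e$ be the density of $J_e$ when only the constraints at $v$ and beyond are imposed.

This *message* has the form $\phi\psi_e/Z_e$ of Eq. (2). The $\xi_i$ are now distributed according to the $k-1$ forward messages, or equal to the prescribed values. A branch is *complete to depth $R$* if no prescribed coupling occurs within $R$ steps.

Write $f\preceq f'$ if $f'/f$ is nondecreasing. We use the following standard facts [12]. This order implies stochastic order, and implies that the ratio of the two tail functions is nondecreasing. It is preserved by convolution of log-concave densities. Convolutions and distribution functions of log-concave densities are log-concave.

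**Lemma 2.** The iterates $\mathcal T^n\phi$ converge to a fixed point $\nu$. The message of a branch complete to depth $R$ converges to $\nu$ in total variation as $R\to\infty$, uniformly in the prescribed couplings.

*Proof.* We adapt an argument of Salez for discrete constraints [13]. All messages are log-concave. They satisfy $\nu_e\succeq\phi$, because $\psi_e$ is nondecreasing.

Raising a forward message in the order $\preceq$ multiplies $\psi_e$ by a nonincreasing function. The recursion therefore reverses the order. Hence the even iterates of $\phi$ increase, the odd ones decrease, and

$$\mathcal T^{2n}\phi\preceq\nu_e\preceq\mathcal T^{2n+1}\phi$$

for sufficiently deep branches.

The iterates have $Z\ge1/2$, so their densities are at most $2\phi$. By dominated convergence, one step of the recursion turns weak convergence into convergence in total variation. The two subsequences thus have limits $\nu^-,\nu^+$ with $\nu^\pm=\mathcal T\nu^\mp$. It remains to show that these coincide.

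Let $\psi^\pm$ be built from $\nu^\pm$. Let $P^\pm$ be the law of $k$ independent $\nu^\pm$ variables conditioned on a positive sum. Both laws have the one-variable marginal proportional to $\phi\psi^+\psi^-$. Moreover,

$$\ln\frac{dP^+}{dP^-}=\text{const}+\sum_{i=1}^k\ln\frac{\psi^-(\xi_i)}{\psi^+(\xi_i)} .$$

Each term is integrable, since $\psi|\ln\psi|\le1$. The right side therefore has the same mean under both laws. The difference of these means is the sum of the two relative entropies, so $P^+=P^-$. Thus $\psi^-/\psi^+$ is constant and $\nu^+=\nu^-$. ∎

Condition $\mu_G$ on the couplings outside a large tree-like ball. Lemma 2 shows that, near the center, $\mu_G$ converges in total variation to a measure $\mu_\infty$ on the Bethe lattice. Under $\mu_\infty$, given the coupling $a$ entering a vertex, the forward couplings are independent $\nu$ variables conditioned on their sum exceeding $-a$.

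### B. Spreading of a flip

Call $u\to v$ *$g$-open* if $2J_{uv}-h_v>g$. This means that flipping $u$ alone gives $v$ a gain larger than $g$. *Open* means $0$-open. An open edge has a positive coupling.

Start from an edge with coupling $a>0$. Consider paths of $\ell$ successive $g$-open edges, beginning with that one, followed by an exit edge with coupling $b>0$. One step has kernel $\nu(b)\kappa_g(a,b)/\psi(a)$. The factors $\psi$ telescope, so under $\mu_\infty$

$$\mathbb E\sum_{\rm paths}f(b)=\psi(a)^{-1}\,\mathcal K_g^\ell(\psi f)(a).\tag{5}$$

Here $1/2\le\psi\le1$ on $(0,\infty)$.

The operator $\mathcal K_g$ is Hilbert–Schmidt and maps $L^2$ boundedly into $L^\infty$. Its spectral radius is therefore

$$\rho(g)=\lim_{\ell\to\infty}\|\mathcal K_g^\ell1\|_\infty^{1/\ell}.$$

The spectral radius is norm-continuous on compact operators. Hence $\rho(g)$ is continuous, and it decreases to zero as $g\to\infty$.

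**Lemma 3.** Let $\rho_k<\bar\rho<1$. There are $R,C$ with the following property. In a tree as in Sect. III A, let $v_1,\dots,v_\ell$ be a path whose side branches are complete to depth $R$. Suppose it is entered by a prescribed edge $v_0v_1$. Then all edges $v_{i-1}\to v_i$ are open with probability at most $C(\bar\rho/(k-1))^\ell$.

*Proof.* Keep only the first $\ell-R-1$ steps, and telescope as in Eq. (5) using the actual messages. The prefactor is at most 2. By Lemma 2, each step has kernel at most

$$\phi(b)\,\frac{\kappa_0(a,b)+\varepsilon}{Z-\varepsilon},$$

where $\varepsilon\to0$ as $R\to\infty$. For small $\varepsilon$ its spectral radius is below $\bar\rho/(k-1)$. ∎

### C. The branching ratio

We now prove part (A). Put $s=\sqrt{k-2}$. Since $W$ dominates the centered Gaussian of variance $s^2$ in the order $\preceq$,

$$\kappa_0(a,b)\le\Pr(W<a-b\mid W>-a-b)\le p(a,b):=\frac{\Phi\big(\frac{a+b}s\big)-\Phi\big(\frac{b-a}s\big)}{\Phi\big(\frac{a+b}s\big)} .$$

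The numerator is a function of $b$ times $\int_0^ae^{-t^2/2s^2}\cosh(bt/s^2)\,dt$. The logarithmic $b$-derivative of this integral is a weighted average over $[0,a]$ of the increasing function $(t/s^2)\tanh(bt/s^2)$. It therefore increases with $a$. As $\Phi$ is log-concave, we obtain $\partial_a\partial_b\ln p\ge0$.

Set $U(a)=\int_1^a(\partial_1\ln p)(t,t)\,dt$. Integrating in the first variable from $b$ to $a$ gives

$$p(a,b)\le p(b,b)\,e^{U(a)-U(b)}.$$

The exponentials cancel around a closed cycle. Since $\rho_k=\limsup_\ell({\rm tr}\,\mathcal K_0^\ell)^{1/\ell}$,

$$\rho_k\le\frac{k-1}Z\int_0^\infty p(b,b)\phi(b)\,db .$$

Now $p(b,b)=y/(1+y)$ with $y=2\Phi(2b/s)-1$. For half-normal $b$, the mean of $y$ is $\vartheta=(2/\pi)\arctan(2/s)$. Jensen's inequality yields

$$\rho_k\le\frac{k-1}{2Z}\,\frac{\vartheta}{1+\vartheta}.\tag{6}$$

For $k=3$ we have $\vartheta<0.705$ and $Z\ge1/2$, so $\rho_3<0.83$.

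For $k=4$ we have $\vartheta<0.6082$, so $\rho_4<0.5673/Z$, and we need a better bound on $Z$. By Eq. (2), the positive symmetric kernel $\Pr(a+b+W>0)$ on $L^2(\mathbb R,\phi)$ has the positive eigenfunction $\psi$ with eigenvalue $Z$. Hence $Z$ is its norm.

This kernel dominates $\Phi((a+b)/\sqrt2)$. In the orthonormal pair $1,a$, the latter has diagonal entries $1/2$ and $0$, and off-diagonal entries $1/\sqrt{8\pi}$. Therefore

$$Z\ge\frac14+\sqrt{\frac1{16}+\frac1{8\pi}}>0.5698,$$

and $\rho_4<1$.

Finally let $k\to\infty$. Testing Eq. (3) on the indicator of $[1,2]$ gives

$$\rho_k\ge(k-1)\,[\Phi(2)-\Phi(1)]\,\Pr(-2<W<-1).$$

The density of $W$ is the Gaussian density of variance $s^2$ times a nondecreasing function $\omega$. So $\Pr(W<-2)\le\omega(-2)$, and

$$\Pr(-2<W<-1)\ge s^{-1}\phi(2/s)\,\Pr(W<-2).$$

Also $\nu\preceq\mathcal T\phi=2\phi(a)\Phi(a/\sqrt{k-1})$. This density has mean $\sqrt{2/\pi k}$, second moment 1 and bounded third absolute moment. By the central limit theorem, $\Pr(W<-2)\ge\Phi(-\sqrt{2/\pi})-o(1)$. Part (A) follows.

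## IV. A framework based on droplets

A bounded barrier does not imply a short descent, because many weakly stable spins can be flipped within the budget Λ. Loops and repeated flips also complicate the dynamics. This section handles all three difficulties.

### A. Locality

Join two vertices when their distance in $G$ is at most two, and call a set a *cluster* if it is connected in this sense. At most $K^n$ clusters of size $n$ contain a given vertex.

The *support* $A$ of a witness is the set of spins that are not constant over its two descents taken together. The *size* of a link is the smallest $|A|$ among its witnesses. It is at least $d_H$.

**Lemma 4.** A witness of smallest support has a cluster as its support.

*Proof.* Assume $H(X)\ge H(Y)$, and let $i$ be the spin at which $x$ and $y$ differ. Split $A$ into maximal clusters. No gain depends on spins in two of them. The flips in one cluster, taken in order, therefore form the steepest descent of the configuration in which the other clusters are reset to $X$.

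Every cluster not containing $i$ starts in the same state in $x$ and $y$. It thus ends in the state $X$ in both descents. Its initial energy relative to $X$ is nonnegative, and the energies of different clusters add. Resetting all these clusters gives a witness of the same link. ∎

Fix such a witness for each link, and view it from an end $X$ with $H(X)\ge H(Y)$. Its *seeds* $S$ are $i$ and the spins flipped in the descent of $x$. By Eq. (1),

$$\sum_{v\in S\setminus\{i\}}\eta_v<\Lambda/2.\tag{7}$$

A given $S$ belongs to at most $|S|2^{|S|}\le4^{|S|}$ witnesses from $X$.

List the seeds first. Then list the other vertices of $A$ in the order of their first flip in the descent of $y$. Each nonseed $v$ has one of two properties:

- It has exactly one earlier neighbor $u$, and $u\to v$ is open.
- It has at least two earlier neighbors. We then call it a *junction*.

We call any cluster with such an ordering a *cascade* seeded by $S$. This notion no longer refers to the dynamics.

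### B. Large cascades are rare

Assume $\rho_k<1$, and take $\bar\rho,R$ from Lemma 3. Let $\chi(A)$ be the cycle rank of the graph induced on the vertices within distance $R+1$ of $A$.

**Lemma 5.** There are $\delta,\epsilon,c>0$ such that, for $n\le\epsilon N$,

$$\Big\langle\sum_S4^{|S|}\Big\rangle\le CNe^{-cn}.$$

The sum is over sets with $|S|\le\delta n$ that seed a cascade of size $n$. If only cascades with $\chi\le\delta n$ are allowed, the bound holds under $\mu_G$ for every $G$.

*Proof.* We use the tree-graph method of Aizenman and Newman [14].

*Skeletons.* Let $T$ be a subtree of $G$. Extend it by breadth-first search, with a fixed rule for ties, to a spanning tree of its $R$-neighborhood. A vertex $v\in T$ is *clean* if $v$, and every vertex hanging from it at depth less than $R$, has all its edges in the spanning tree.

A *skeleton* is a tree $T$ with a set of *nodes* that includes all leaves, branch points and unclean vertices. Each node carries one of a bounded number of labels. The nodes cut $T$ into segments, each of which is given an orientation. The skeleton is *open* if every interior vertex of a segment is entered by an open edge.

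Leave free the couplings between interior vertices of each segment and in the branches hanging from them. Condition on all the others. The segments then become independent, and Lemma 3 applies to each.

There are at most $k(k-1)^\ell$ ways to lay down a segment with $\ell$ interior vertices, and $\sum_\ell\bar\rho^{\,\ell}<\infty$. We sum over a root, a tree shape, the labels and the segments. The expected number of open skeletons with $r$ nodes is then at most

$$NC^r.\tag{8}$$

*A cascade contains many skeletons.* Consider a cascade with $n$ vertices and $m$ seeds, where $m,\chi\le\delta n$. It spans at most $n-1+\chi$ edges. Counting each edge at its later endpoint shows that it has at most $m+\chi$ junctions.

The open edges entering its other nonseed vertices form a directed forest. The roots are the seeds and the junctions, at most $2m+\chi$ in all. Since $A$ is a cluster, this forest can be joined into a tree using at most $2(2m+\chi)$ extra edges.

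Mark any $j$ vertices of $A$. Let $T$ be the smallest subtree containing the marks, the roots and the endpoints of the extra edges. Declare all of these to be nodes, together with the branch points and the unclean vertices. At most $2\chi$ vertices are unclean, so the number of nodes is at most $2j+C\delta n$.

Because $T$ contains all roots, it contains the incoming forest edge of each interior vertex. Its segments can thus be oriented to make it an open skeleton. The labels record $S$ and the marks.

Let $\mathcal N$ be the number of seed sets of such cascades, and choose one cascade for each. Distinct choices of $S$ and of the marks give distinct skeletons. By Eq. (8), for a constant $C_1>1$ independent of $\delta$,

$$\binom nj\,\mathbb E_{\mu_G}\mathcal N\le CN\,C_1^{\,j+\delta n}.$$

Take $j=\lfloor n/eC_1\rfloor$, so that $\binom nj\ge(eC_1)^j$. Then

$$4^{\delta n}\,\mathbb E_{\mu_G}\mathcal N\le CNe^{-j}(4C_1)^{\delta n}.$$

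For small $\delta$ this is the required bound.

*Cascades with many loops.* If $\chi>\delta n$, the neighborhood of $A$ is a connected set of at most $Cn$ vertices with large cycle rank. By Eq. (4), the contribution of all such $A$ and $S$ is at most $NK^n(Cn/\delta N)^{\delta n}$. This is below $Ne^{-n}$ when $\epsilon$ is small enough. ∎

## V. The random graph case

We assume $\rho_k<1$ in subsections A–C.

### A. Droplet sizes

Let $q_n$ count the links of size $n$ at $X$.

**Proposition 6.** For all $n$,

$$\langle q_n\rangle\le C_\Lambda Ne^{-cn},\tag{9}$$

with $c$ independent of Λ. For $n\le\epsilon N$, the links whose support has $\chi=0$ obey the same bound under $\mu_G$ for every $G$.

*Proof.* Every link has two ends. Up to a factor of 2, it is therefore enough to count links from their upper end.

First fix any $\delta_0>0$ and consider witnesses with $|S|>\delta_0n$. There are at most $NK^n$ choices of $(A,S,x,i)$. By Eq. (7) and Lemma 1(c), each has probability at most $(C\Lambda)^r/r!$, where $r=\delta_0n/(k+1)-O(1)$. Their expected number is $O(Ne^{-n})$ for every $G$.

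For $n\le\epsilon N$, take $\delta_0=\delta$. Lemma 5 covers the remaining witnesses.

For $n>\epsilon N$, we may assume $|S|\le\delta_0N$, with $\delta_0$ still to be chosen. We use an argument of Aizenman and Lebowitz [15]. Insert the vertices of $A$ one at a time, in their listed order. Each maximal cluster of the partial set is a cascade, and one insertion merges at most $k^2$ clusters. So some cascade has size between $n_0=\epsilon N/2k^2$ and $\epsilon N$.

If $\delta_0N\le\delta n_0$, Lemma 5 bounds the probability of this event by $CNe^{-cn_0}$. The number of candidate witnesses is at most $\sum_{m\le\delta_0N}\binom Nm4^m$. This is below $e^{cn_0/2}$ for small $\delta_0$. Since $n\le N$, Eq. (9) follows after decreasing $c$. ∎

### B. Degree properties: the bulk

Write $q_{\le L}=\sum_{n\le L}q_n=\sum_DI_D$. Here $I_D$ indicates that flipping the set $D$ leads from $X$ to a neighbor in the ISN through a link of size at most $L$. By Lemma 4 there are at most $NK^L$ terms, and each depends only on couplings within distance $O(L)$ of $D$.

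For fixed $L$, Lemma 2 and the scarcity of short cycles show that $\langle q_{\le L}\rangle/N$ converges to a number $q^{(L)}$. The same holds when links are weighted by $d_H$. Equation (9) allows us to let $L\to\infty$, which defines $q_*=\lim q^{(L)}$. We show in subsection C that $q_*>0$. Together with Eq. (9), this proves (B1).

For (B2), take $L=\lfloor\zeta\ln N\rfloor$. We choose $\zeta>0$ so small that every factor $K^L$ below is at most $N^{1/8}$.

Each $I_D$ is determined by the signs of at most $K^L$ nonconstant affine functions of the couplings. These are gains, differences of gains, and energy differences possibly shifted by Λ. Each has $O(L)$ bounded integer coefficients. Let $\Delta_D$ be the smallest of their absolute values, and put

$$\tilde I_D=I_D\min(1,\Delta_D/\tau).$$

This function is Lipschitz, with partial derivatives bounded by $C/\tau$. By Lemma 1(a), it differs from $I_D$ with probability at most $K^L\tau$.

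A standard Gaussian conditioned on a convex set satisfies ${\rm Var}f\le\mathbb E|\nabla f|^2$ [16], and $\mu_G$ is such a measure. Each coupling enters at most $K^L$ of the $\tilde I_D$. Write $m(G)=\mathbb E_{\mu_G}q_{\le L}$ and take $\tau=N^{-1/4}$. Then

$$\mathbb E_{\mu_G}|q_{\le L}-m(G)|\le K^L\big(N\tau+\sqrt N/\tau\big)\le2N^{7/8}.\tag{10}$$

Except on an event of probability $K^LN^{-1/2}$, at most $\sqrt N$ vertices see a cycle within distance $CL$. On such graphs, at most $K^L\sqrt N$ links of size up to $L$ have $\chi>0$. Lemma 2 and the second statement of Proposition 6 then give, for each fixed $L_0$,

$$m(G)/N=q^{(L_0)}+O(e^{-cL_0})+o(1).$$

Hence $m(G)/N\to q_*$ uniformly over these graphs.

Finally, $\langle q-q_{\le L}\rangle\le C_\Lambda N^{1-c\zeta}$ by Eq. (9). Markov's inequality, applied to this bound and to Eq. (10), proves (B2) with $\beta=\min(1/8,c\zeta)$.

### C. Degree properties: the tail

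*Upper bound.* Deterministically, $q_{\le n}\le NK^n$. For $x\ge2KN$, choose the largest $n$ with $NK^n\le x/2$. Markov's inequality and Eq. (9) give

$$\mathbb P(q\ge x)\le C_\Lambda(N/x)^{1+\beta'},\qquad\beta'=c/\ln K .$$

For $x\ge N^{1+\beta/2}$, this is at most $C_\Lambda Nx^{-1-\beta'\beta/(2+\beta)}$.

For $(q_*+\theta)N\le x\le N^{1+\beta/2}$, part (B2) gives the bound $O(N^{-\beta})$, which is $O(Nx^{-1-\beta/(2+\beta)})$.

This proves the upper bound in (B3), with some $\alpha_->1$.

*Lower bound.* We construct a region of size $O(M)$ that makes $X$ a hub of degree at least $2^M$.

Its *core* consists of a backbone path $v_0,\dots,v_{2M-1}$ and a pendant path $v_{2r-1}t_rt_r'$ at each odd backbone vertex. All other neighbors of the core are *guards*. Core vertices and guards are required to be distinct, as they would be on a tree. The nominal couplings are as follows.

| Edge | Value |
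|---|---|
| Even backbone vertex to the next one | 6 |
| Odd backbone vertex to the next one (for the last, to a guard) | 3 |
| $v_0$ to one guard | 6 |
| Every other even backbone vertex to one guard | 5 |
| $v_{2r-1}t_r$, $\ t_rt_r'$, and $t_r$ to one guard | 2 |
| Remaining edges at the core | 0 |

We require the actual couplings to lie within $1/(2k)$ of these values, with one exception. The large guard coupling of $v_0$ is chosen so that, when $\sigma_{v_1}=-1$, the field on $v_0$ lies in $(-\eta,0)$, where $\eta=\min(\Lambda,1)/2$. The other couplings of the guards must lie in $[4,5]$.

The guards are then stable in the plus state, whatever the core does. Up to errors smaller than $1/2$, the fields on the core spins other than $v_0$ are

$$\begin{aligned}
\text{odd backbone vertex:}&\quad6\sigma_{\rm prev}+3\sigma_{\rm next}+2\sigma_{t_r},\\
\text{even backbone vertex:}&\quad3\sigma_{\rm prev}+6\sigma_{\rm next}+5,\\
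t_r:&\quad2(\sigma_{v_{2r-1}}+\sigma_{t_r'}+1),\\
t_r':&\quad2\sigma_{t_r}.
\end{aligned}$$

For $Q\subset\{1,\dots,M\}$, obtain $X_Q$ from $X$ by reversing the backbone and the pairs $t_r,t_r'$ with $r\in Q$. The fields above show that $X_Q$ is an IS.

Flipping $v_0$ in $X_Q$ costs less than Λ. It gives $v_1$ a gain larger than $1/2$, which exceeds that of $v_0$. Steepest descent therefore flips $v_1$. From then on, three properties hold:

- The plus spins of the backbone form an initial segment containing $v_1$.
- $t_r'$ is plus only if $t_r$ is.
- $t_r$ is plus only if $v_{2r-1}$ or $t_r'$ is.

In any such configuration all plus spins are stable, and flipping an unstable minus spin preserves the three properties. Some minus spin is unstable unless none is left. The descent thus ends at $X$, so $X$ is linked to all $2^M$ states $X_Q$.

By Lemma 1(b), the required couplings have probability at least $c_\Lambda c^M$. To embed the core, start at a fixed vertex and expose the edges of one core vertex at a time. For $M\le\epsilon N$ with $\epsilon$ small, Lemma 1(d) shows that each step meets only new vertices with probability at least $1/2$. Hence

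$$\mathbb P(q\ge2^M)\ge c_\Lambda c^M,\qquad M\le\epsilon N.$$

This is a power-law lower bound with an exponent independent of Λ. Since $x\ge q_*N$, a factor $N$ can be inserted by raising the exponent by one.

The construction with $M=1$ works at every tree-like location, which shows that $q_*>0$. This completes (B).

### D. Large connectivity

Assume now that $\rho_k>1$. Let $g_c>0$ be the largest solution of $\rho(g)=1$, and take $g\in(g_c,g_c+1)$. By Eq. (5), the set reached from an edge along $g$-open paths is finite $\mu_\infty$-almost surely. Put $\varepsilon=\min(\Lambda/4,g_c,1)$.

*Two local devices.* A *dimer* is an edge whose coupling exceeds, at each end, the sum of the absolute values of the other couplings. Dimers are disjoint. Once the two spins of a dimer are equal, neither can flip in a descent.

We use two kinds of dimer. In both, all adjacent couplings not specified below are negative.

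- A *source* $ii'$ has an exit edge at $i'$ with coupling $a\in[a_0,a_0+1]$, where $a_0>0$ is fixed later. We require $2<J_{ii'}-a-g_c<3$ and $0<h_i<\varepsilon$. The negative couplings at $i'$ have sum greater than $-1$.
- A *recorder* $ru$ has an entrance edge $wr$ with coupling $a\in I=[g_c+1,g_c+2]$. We require $\varepsilon/8<J_{ru}-a<\varepsilon/4$ and $\varepsilon/2<h_u<\varepsilon$. The negative couplings at $r$ have sum greater than $-\varepsilon/8$.

Under $\mu_\infty$ a source has positive probability. The conditional probability of a recorder is bounded below, uniformly over entrance couplings in $I$. Neither probability depends on $g$.

*Each source–recorder pair gives a link.* Let $\mathcal C$ be the set reached from a source along $g$-open paths starting with its exit edge. Suppose that $w\in\mathcal C$ is the entrance vertex of a recorder. Suppose also that the source, $\mathcal C$ and the recorder lie well inside a ball of $G$ that is a tree.

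Let $x$ be $X$ with $u$ flipped, and let $y$ be $x$ with $i$ flipped. Both have energy below $H(X)+\Lambda$. In $x$, the gain of $r$ is below $3\varepsilon/8$, hence below that of $u$. So $x$ descends to $X$.

The descent of $y$ first exhausts all gains larger than $g$, starting with $i'$. It then proceeds through $\mathcal C$ without reversals. Indeed, a spin is stable just after it flips, and its children flip across positive couplings, which only stabilizes it further. The gain of $u$ is below $\varepsilon<g$, so $u$ does not relax during this phase. When $w$ flips, $r$ acquires a gain larger than $g$, and it flips too.

Both dimers are now reversed permanently, whatever the rest of the descent does. No other dimer ever moves. The final IS therefore identifies the unordered pair of dimers, and each such pair is counted at most twice.

*Counting the pairs.* Let $F_g=\sum_{\ell\ge0}\mathcal K_g^\ell1$. The density of $W$ is positive, continuous and bounded. Hence

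$$\kappa_g(a,b)\le C\min\{1,(2a-g)_+\}\quad\text{for all }b,$$

and the reverse inequality holds, with another constant, for $b\in I$. It follows that $\mathcal K_g1_I\ge c\,\mathcal K_g1$.

Each $\mathcal K_g^\ell1$ is nondecreasing in $a$. Apply Eq. (5) and the local convergence of $\mu_G$ in a ball of fixed radius, and then let the radius grow. This gives

$$\liminf_{N\to\infty}\langle q\rangle/N\ge c_\Lambda\,(F_g(a_0)-1),$$

with $c_\Lambda$ independent of $g$.

The same monotonicity gives $\sup F_g=\sum_\ell\|\mathcal K_g^\ell1\|_\infty\ge1/(1-\rho(g))$. From $F_g=1+\mathcal K_gF_g$ and $Z\ge1/2$,

$$\sup F_g\le1+2(k-1)\big[F_g(a_0)+(1-\Phi(a_0))\sup F_g\big].$$

Choose $a_0$ with $2(k-1)(1-\Phi(a_0))\le1/2$. Then $F_g(a_0)\to\infty$ as $g\downarrow g_c$, and so $\langle q\rangle/N\to\infty$.

*The Hamming distance.* Fix $d$. Consider a link with $d_H\le d$, viewed from its upper end, whose support $A$ has size $n$. Every spin of $A\setminus\{i\}$ flips in one of the two descents. Together these release less than $2\Lambda+H(X)-H(Y)$. Therefore

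$$\sum_{v\in A\setminus\{i\}}\eta_v\le\Lambda+kd\max_{e\text{ touching }A}|J_e| .$$

Separate the cases where the maximum is above or below $n^{2/3}$. By Lemma 1(a,c), this event has probability at most

$$C^ne^{-n^{4/3}/2}+\frac{[C(\Lambda+kd\,n^{2/3})]^{m}}{m!},\qquad m=\Big\lfloor\frac{n-1}{k+1}\Big\rfloor .$$

This decays faster than any exponential in $n$, while there are at most $NK^n$ candidate witnesses. Links with $d_H\le d$ thus contribute only $O(N)$ to $\langle q\rangle$, and their fraction tends to zero. Since $d$ was arbitrary, $v_c\to\infty$. This proves (C). ∎

## VI. Discussion and conclusion

For $k=4$, BKM regarded a peaked degree distribution and a power-law tail as competing outcomes. In the pooled ensemble both occur. The ratio $q/\langle q\rangle$ tends to one, so it has no broad limiting law. The tail beyond the peak lies between two power laws, and its total weight vanishes as a power of $N$.

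No criticality is involved, since droplet sizes have an exponential tail. A region of size $M$ can occur with probability $e^{-O(M)}$ and collect $2^M$ incoming links. Combining these two exponentials gives a power law, as in the rare-region effects first identified by Griffiths [17]. The cutoff enters our bounds only through prefactors, in line with the observation of BKM that their fitted exponent is insensitive to Λ.

BKM also argued that $v_c$ should either diverge for all finite Λ or for none. The theorem proves this whenever $\rho_k\ne1$, and shows that both alternatives occur as $k$ varies. The divergence at large $k$ does not conflict with Ref. [10], which concerns states reached along a hysteresis loop and not IS counted with equal weights.

Several points remain open:

- We have not shown that the tail has a single exponent. If a law $P(q)\sim q^{-\gamma}$ does hold far out in the tail, our bounds force $2<\gamma<\infty$. They neither confirm nor exclude the tentative value $\gamma\approx3$ of Ref. [3].
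- We have not located the connectivity at which $\rho_k$ first exceeds one, although Eqs. (2) and (3) reduce this to a one-dimensional problem.
- The case $\Lambda=\infty$ is not covered, nor are averages in which each sample is normalized separately.
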